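\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\def\cH{\mathcal{H}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sm{\setminus}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Topologically unknotted surfaces of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which properly embedded, locally flat, orientable surfaces in $\R^4$ with one end and infinite genus are topologically unknotted. In finite genus, it suffices that the complement and its end have fundamental group $\Z$. In infinite genus, there is exactly one further condition: at every point of the unit circle other than $1$, the equivariant intersection form of the complement must have infinite positive and infinite negative index. As an application, the complex curve $w^n=\sin z$ in $\C^2$ is topologically unknotted for every $n\ge 3$ and topologically knotted for $n=2$. None of these curves is smoothly unknotted.
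\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topological unknotting problem for noncompact surfaces in $\R^4$. A \emph{proper surface} is a connected, oriented, noncompact, locally flat surface $\Sigma\subseteq\R^4$ without boundary that is closed as a subset. A loop in $\R^4\sm\Sigma$ is \emph{unlinked} if its linking number with $\Sigma$ is zero. We call $\Sigma$ a \emph{proper $\Z$-surface} if $\pi_1(\R^4\sm\Sigma)\cong\Z$ and the same holds at infinity, in the following sense: for every compact set $C$, there is a compact set $C'\supseteq C$ such that each unlinked loop in $\R^4\sm(\Sigma\cup C')$ is null-homotopic in $\R^4\sm(\Sigma\cup C)$. Such a surface has only one end, because meridians near different ends are not homologous outside a large ball.

In finite genus, the fundamental group detects the unknot. A closed orientable surface in $S^4$ with group $\Z$ is topologically unknotted by Freedman and Quinn~\cite[Theorem~11.7A]{FQ} in genus zero, by Conway and Powell~\cite{CP} in genus at least three, and by a recent preprint of Conway~\cite{Conway} in genus one and two. A proper $\Z$-surface of finite genus compactifies to a locally flat surface in $S^4$ by work of Venema~\cite{Venema}, and so it too is unknotted. For planes, this criterion underlies the study of exotic proper 2-knots; see Gompf~\cite{Gompf} and Teng~\cite{Teng}.

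A surface of infinite genus does not compactify to a manifold, and the end of its complement is not tame. As far as we know, no unknotting criterion has been available for such surfaces. We show that the fundamental groups no longer suffice, and that the equivariant intersection form supplies the only missing condition. The criterion is stated in Section~\ref{sub:criterion}, a stable version in Section~\ref{sub:stable}, and an application in Section~\ref{sub:curves}.

\subsection{The unknotting criterion}\label{sub:criterion}

Let $T\subseteq S^3\subseteq S^4$ be the standard torus. If $A$ is a closed discrete subset of a proper surface $\Sigma$, then $\Sigma\#_AT$ denotes the connected sum of $\Sigma$ with a small copy of $T$ at each point of $A$. The standard surface with one end and infinite genus is
\[
\Sigma_\infty:=\R^2\#_{\{(j,0)\,:\,j\ge1\}}T\subseteq\R^3\subseteq\R^4.
\]
A proper surface with one end and infinite genus is \emph{topologically unknotted} if an ambient isotopy through homeomorphisms takes it to $\Sigma_\infty$.

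Let $\Lambda:=\Z[t,t^{-1}]$. For a proper $\Z$-surface $\Sigma$, the module $H_2(\R^4\sm\Sigma;\Lambda)$ carries a Hermitian intersection form $\lambda$. Setting $t=\omega\in S^1$ gives a complex Hermitian form. Let $b^+_\omega(\Sigma)$ and $b^-_\omega(\Sigma)$ be the suprema of the dimensions of its positive definite and negative definite subspaces. We say that $\Sigma$ is \emph{infinitely indefinite} if
\[
b^+_\omega(\Sigma)=b^-_\omega(\Sigma)=\infty\quad\text{for every }\omega\in S^1\sm\{1\}.
\]

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $\Sigma\subseteq\R^4$ be a proper surface with one end and infinite genus. Then $\Sigma$ is topologically unknotted if and only if it is an infinitely indefinite proper $\Z$-surface.
\end{restatable}

The proof does not use the classification of closed surfaces. From the intersection form, we obtain a single standard torus summand outside any given compact set. The algebra required for this rests on a theorem of Suresh~\cite{Suresh} about function fields of curves over number fields. An absorption argument in the spirit of Mazur~\cite{Mazur} then reduces Theorem~\ref{thm:main} to its stable version.

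\subsection{Stable unknotting}\label{sub:stable}

Hosokawa and Kawauchi~\cite{HK} proved that a closed orientable surface in $S^4$ can be unknotted by attaching 1-handles, and that these handles are trivial when the group is $\Z$. Carrying out their argument with control at infinity gives the following.

\begin{restatable}{thm}{stablethm}\label{thm:stable}
Let $\Sigma$ be a proper $\Z$-surface of infinite genus, and let $A\subseteq\Sigma$ be an infinite closed discrete subset. Then $\Sigma\#_AT$ is topologically unknotted.
\end{restatable}

Finitely many stabilisations do not suffice in general; see Remark~\ref{rem:finite}.

\subsection{Transcendental curves}\label{sub:curves}

The hypotheses of Theorem~\ref{thm:main} can be checked for explicit complex curves, and both outcomes occur.

\begin{restatable}{thm}{curvethm}\label{thm:curves}
Let $f$ be an entire function with infinitely many zeros, all of them simple. For $n\ge2$, the curve
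\[
\Gamma_n:=\{(z,w)\in\C^2: w^n=f(z)\}
\]
is a proper $\Z$-surface of infinite genus. It is topologically unknotted if and only if $n\ge3$. No diffeomorphism of $\R^4$ takes $\Gamma_n$ to $\Sigma_\infty$.
\end{restatable}

Thus $w^2=\sin z$ shows that the unknotting theorem for surfaces of finite genus does not extend verbatim, while $w^3=\sin z$ is an exotic copy of $\Sigma_\infty$. Exotic pairs of complex curves in $\C^2$ were first found by Hayden~\cite{Hayden}, using corks.

\begin{rem}
We do not treat nonorientable surfaces, or surfaces with several ends. In the latter case, the standard models have nonabelian free groups at infinity, so the disc embedding step of our proof is unavailable.
\end{rem}

\subsection*{Notation}
The involution $t\mapsto t^{-1}$ of $\Lambda$ is written $a\mapsto\bar a$. Its fixed ring is $R:=\Z[x]$, where $x:=t+t^{-1}$. We often use the identities
\begin{equation}\label{eqn:identity}
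2-x=(1-t)(1-t^{-1})=(1-t)+(1-t^{-1}).
\end{equation}
Hermitian forms are linear in the first variable. An \emph{$\cH_2$-pair} consists of vectors $e$, $f$ such that
\[
\lambda(e,e)=\lambda(f,f)=0\quad\text{and}\quad\lambda(e,f)=1-t.
\]
The form $\cH_2$ that they span is the intersection form of the exterior of $T$; see~\cite{CP}. We write $\Sigma\cong\Sigma'$ if an ambient diffeomorphism takes $\Sigma$ to $\Sigma'$.

\subsection*{Organisation}
In Section~\ref{sec:summands}, we prove Theorem~\ref{thm:stable} and reduce Theorem~\ref{thm:main} to finding trivial summands near infinity. Section~\ref{sec:form} establishes the basic properties of the intersection form, and Section~\ref{sec:algebra} uses them to find $\cH_2$-pairs. In Section~\ref{sec:proof}, we turn these pairs into trivial summands and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}.

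\section{Trivial summands near infinity imply unknotted}\label{sec:summands}

We begin with two reductions. First, $\Sigma_\infty$ is preserved by a reflection, and every orientation-preserving homeomorphism of $\R^4$ is isotopic to the identity by the stable homeomorphism theorem~\cite[Section~8.1]{FQ}. So $\Sigma$ is topologically unknotted as soon as the pairs $(\R^4,\Sigma)$ and $(\R^4,\Sigma_\infty)$ are homeomorphic.

Second, a locally flat surface in a 4-manifold has a normal bundle, which may be prescribed near the boundary~\cite[Section~9.3]{FQ}. Moreover, a connected noncompact 4-manifold is smoothable relative to its boundary~\cite[Section~8.2]{FQ}. Hence, for every proper surface $\Sigma$, there is a possibly exotic smoothing $X$ of $\R^4$ in which $\Sigma$ is smooth. We work in any such smoothing, and we form the sums $\Sigma\#_AT$ there.

Let $E$ be the complement of an open tubular neighbourhood of $\Sigma$ whose fibres have diameter less than one. Identify $\partial E$ with $\Sigma\times S^1$ so that loops in $\Sigma\times\{1\}$ are unlinked.

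\begin{lem}\label{lem:nbhds}
Let $\Sigma$ be a proper $\Z$-surface. There is a cofinal sequence $E=U_0\supseteq U_1\supseteq\cdots$ of connected open neighbourhoods of infinity in $E$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every unlinked loop in $U_{k+1}$ is null-homotopic in $U_k$.
\item Every path in $U_{k+1}$ with ends on $\partial E$ is homotopic in $U_k$, relative to its ends, to a path in $\partial E$.
\item Every class in the image of $H_2(U_{k+1};\Lambda)\to H_2(U_k;\Lambda)$ is represented by a sphere.
\end{enumerate}
\end{lem}

\begin{proof}
The manifold $E$ has one end, as $\Sigma$ has codimension two. Given $U_k$, choose a neighbourhood of infinity $U'\subseteq U_k$ whose unlinked loops are null-homotopic in $U_k$. Since $\Sigma$ has one end, it has a connected neighbourhood of infinity $\Sigma'$ with $\Sigma'\times S^1\subseteq U'$. Choose $U_{k+1}\subseteq U'$, as small as we like, with $U_{k+1}\cap\partial E\subseteq\Sigma'\times S^1$. Then (i) holds. A path as in (ii) can be closed up to an unlinked loop by a path in $\Sigma'\times S^1$, which proves (ii). By (i), the infinite cyclic cover of $U_{k+1}$ maps to the universal cover of $U_k$, so (iii) follows from the Hurewicz theorem.
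\end{proof}

All 1-handles below are compatible with the orientation of the surface. The next lemma is a locally finite version of a result of Hosokawa and Kawauchi~\cite{HK}; see also Boyle~\cite{Boyle}.

\begin{lem}\label{lem:handles}
Let $\Sigma'$ be obtained from a smooth proper $\Z$-surface $\Sigma\subseteq X$ by surgery along an infinite, locally finite family of disjoint 1-handles. Then $\Sigma'\cong\Sigma\#_AT$ for some infinite closed discrete set $A\subseteq\Sigma$.
\end{lem}

\begin{proof}
Regard the cores of the handles as arcs in $(E,\partial E)$. By Lemma~\ref{lem:nbhds}(ii), and because $\pi_1(E)\cong\Z$, each core is homotopic to a short trivial arc, with its ends allowed to slide. The same lemma lets us choose these homotopies so that their tracks form a locally finite family of compact sets.

Choose closed round balls $B_1\subseteq\Int B_2\subseteq\cdots$ exhausting $\R^4$ such that every track that meets $B_k$ lies in $\Int B_{k+1}$, and set $B_0:=\emptyset$. Put a handle in the $k$th batch if $k$ is the least index for which its track meets $B_k$. This batch is finite, and its tracks lie in $\Int B_{k+1}\sm B_{k-1}$. By general position, its homotopies can be perturbed to an isotopy of its cores that misses all other cores. This extends to an ambient isotopy of $(X,\Sigma)$ that fixes the other cores and has compact support in $\Int B_{k+1}\sm B_{k-1}$. We perform these isotopies simultaneously for all even $k$, and then simultaneously for all odd $k$. The resulting diffeomorphism of $(X,\Sigma)$ makes every core a short trivial arc.

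A thickening of a core to a 1-handle is specified by a path, with given ends, in the space of oriented 2-planes in $\R^3$. This space is simply connected, so the handle is determined by its core up to a local isotopy. Hence each surgery is now a connected sum with $T$.
\end{proof}

\begin{lem}\label{lem:absorb}
Let $\Sigma\subseteq X$ be a smooth proper surface with one end, and let $A$ and $A'$ be infinite closed discrete subsets of $\Sigma$. Then $\Sigma\#_AT\cong\Sigma\#_{A'}T$.
\end{lem}

\begin{proof}
Exhaust $\Sigma$ by compact connected subsurfaces with connected boundary missing $A\cup A'$. Passing through the successive differences in turn, we find a smooth, properly embedded ray in $\Sigma$ that contains $A\cup A'$ in its interior. It has a closed tubular neighbourhood $[0,\infty)\times D^3$ that meets $\Sigma$ in $[0,\infty)\times D^1$. Let $h$ be a diffeomorphism of $[0,\infty)$ that is the identity near $0$ and takes $A$ onto $A'$. Let $\chi\colon D^3\to[0,1]$ be a smooth function that equals $1$ at the origin and vanishes near the boundary. Then
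\[
(s,v)\mapsto\bigl((1-\chi(v))s+\chi(v)h(s),\,v\bigr)
\]
extends by the identity to a diffeomorphism of $(X,\Sigma)$ that takes $A$ onto $A'$.
\end{proof}

We can now prove the stable unknotting theorem.

\stablethm*

\begin{proof}
Extend the projection $\partial E\to S^1$ to a smooth map $E\to S^1$. The preimage of a regular value, extended radially to $\Sigma$, is a cooriented 3-manifold $Y\subseteq X$ that is closed as a subset and has $\partial Y=\Sigma$. Exhaust $X$ by compact smooth 4-manifolds $\emptyset=K_0\subseteq K_1\subseteq\Int K_2\subseteq\cdots$, with boundaries transverse to $Y$ and $\Sigma$, such that each $Z_k:=K_k\sm\Int K_{k-1}$ is connected and meets $\Sigma$.

We first arrange that every component of $Y\cap Z_k$ meets $\Sigma$. If this fails, then there is an arc in $\Int Z_k$, with interior disjoint from $Y$, from a component that misses $\Sigma$ to a component that meets it. We may prolong the arc parallel to the second component and around $\Sigma$, so it can be made to arrive from either side. Therefore we can join the two components by a tube $S^2\times[0,1]$ that respects the coorientations. Finitely many such steps are needed in each $Z_k$.

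Triangulate $Y$ so that each $Y\cap Z_k$ is a subcomplex. The 1-skeleton contains a spanning forest whose trees are finite and meet $\partial Y$ in one vertex each. To build it, first choose such a forest in $Y\cap Z_k$ for each even $k$, and then attach the remaining vertices within the $Z_k$ with $k$ odd. A regular neighbourhood of the union of $\partial Y$ and the forest is a collar. A regular neighbourhood of the union of $\partial Y$ and the whole 1-skeleton is thus a collar with a locally finite family of 1-handles attached. After a subdivision, we may assume that this family is infinite. The closure $G$ of the rest of $Y$ is a regular neighbourhood of the dual graph. By Lemmas~\ref{lem:handles} and~\ref{lem:absorb},
\[
\partial G\cong\Sigma\#_AT.
\]

As $\partial G$ is connected and has one end, the same is true of the dual graph. By Halin~\cite{Halin}, a connected, locally finite graph with one end has a spanning tree with one end. Such a tree is a ray with finite trees attached, so its regular neighbourhood $G_0\subseteq G$ is diffeomorphic to $\R^2\times[0,\infty)$. Hence $\partial G$ is obtained from the plane $\Pi:=\partial G_0$ by surgery along an infinite, locally finite family of 1-handles.

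Thicken $G_0$ to a closed subset $V=\R^2\times[-1,\infty)\times[-1,1]$ of $X$. After rounding corners, $V$ is a half-space of $\R^4$ in which $\Pi$ is an affine plane parallel to the boundary. By the Cantrell--Stallings theorem~\cite{CKS}, a properly embedded, locally flat $\R^3$ in $\R^4$ is topologically standard. So the coordinates on $V$ extend to a homeomorphism $X\to\R^4$. In particular, $\Pi$ is a proper $\Z$-surface. Lemmas~\ref{lem:handles} and~\ref{lem:absorb} now give $\partial G\cong\Pi\#_{\{(j,0):j\ge1\}}T$. Forming the last sum inside $V$, we see that $(X,\partial G)$ is homeomorphic to $(\R^4,\Sigma_\infty)$.
\end{proof}

\begin{defn}
Let $(D^4,T^\circ)$ be the result of removing an open trivial ball pair from $(S^4,T)$. A \emph{trivial summand} of $\Sigma$ is a locally flat embedding of the pair $(D^4,T^\circ)$ in $(\R^4,\Sigma)$ under which the preimage of $\Sigma$ is $T^\circ$.
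\end{defn}

The following criterion is the strategy for the rest of the paper.

\begin{prop}\label{prop:strategy}
Let $\Sigma$ be a proper $\Z$-surface that has a trivial summand in the complement of every compact set. Then $\Sigma$ is topologically unknotted.
\end{prop}

\begin{proof}
Choose inductively an infinite, locally finite family of disjoint trivial summands. By the relative smoothing results quoted above, we can choose $X$ so that $\Sigma$ and these embeddings are all smooth. Then $\Sigma\cong\Sigma_0\#_AT$, where $\Sigma_0$ is obtained by replacing each copy of $T^\circ$ by a standard disc, and $A$ is infinite. The surface $\Sigma_0$ has one end. Let $A'\subseteq\Sigma$ be an infinite closed discrete set that misses the summands. By Lemma~\ref{lem:absorb},
\[
\Sigma\cong\Sigma_0\#_AT\cong\Sigma_0\#_{A\cup A'}T\cong\Sigma\#_{A'}T.
\]
The last surface is topologically unknotted by Theorem~\ref{thm:stable}.
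\end{proof}

\section{The intersection form of the exterior}\label{sec:form}

In this section, we translate the condition at infinity into algebra. Part (iii) of the next proposition substitutes for Poincar\'e duality, and part (iv) says that a class orthogonal to enough other classes can be moved far out.

\begin{prop}\label{prop:form}
Let $\Sigma$ be a proper $\Z$-surface of infinite genus, and write $H:=H_2(E;\Lambda)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The module $H$ is free of countably infinite rank.
\item The form $\lambda$ takes values in $(1-t)\Lambda$.
\item For every $\Lambda$-linear map $\xi\colon H\to\Lambda$ and every finitely generated submodule $N\subseteq H$, there is $w\in H$ such that $\lambda(v,w)=(1-t)\xi(v)$ for all $v\in N$.
\item For every $k$, there is a finitely generated submodule $N\subseteq H$ such that each class in $N^\perp$ is represented by a sphere in $U_k$.
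\end{enumerate}
\end{prop}

\begin{proof}
Triangulate $E$, let $C_*:=C_*(E,\partial E;\Lambda)$ be the simplicial chain complex, and put $P:=H_2(C_*)$. Finitely supported cochains on $C_*$ correspond to finite chains of dual cells, and arbitrary cochains correspond to locally finite chains of dual cells. In particular, a class $w\in H$ is represented by a finitely supported 2-cocycle. The intersection number $p\cdot w$ with $p\in P$ is the value of this cocycle on $p$.

Join every vertex to $\partial E$ by an edge path, so that the paths form a locally finite family. This is possible since each $U_k$ is connected and meets $\partial E$. Every edge then extends to a path with both ends on $\partial E$. By Lemma~\ref{lem:nbhds}(ii), and because $\pi_1(E)\cong\Z$, these paths can be homotoped into $\partial E$ by a locally finite family of homotopies. We obtain $\Lambda$-linear maps $s_0\colon C_0\to C_1$ and $s_1\colon C_1\to C_2$ with
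\[
\partial s_0=1\quad\text{and}\quad\partial s_1+s_0\partial=1,
\]
which extend to locally finite chains with any coefficients. Note that $\rho:=1-s_1\partial$ is a retraction of $C_2$ onto its cycles.

(i) The maps $s_0$ and $s_1$ show that the first locally finite homology of $(E,\partial E)$ vanishes with coefficients in any $\Lambda$-module. By duality, $H^3(E;M)=0$ for every $\Lambda$-module $M$. We now use an argument of Wall~\cite{Wall}. Let $D_*$ be the $\Lambda$-chain complex of $E$ relative to a meridian, with cycles $Z_*$ and boundaries $B_*$. It is exact in degrees zero and one, so $Z_2$ is projective, and $H=Z_2/B_2$. The cocycle $\partial\colon D_3\to B_2$ is a coboundary, which means that $D_2$ retracts onto $B_2$. Hence $H$ is projective, and it is clearly countably generated.

Since $\pi_1(E)\cong\Z$, the module $H$ surjects onto $H_2(E;\Z)$, which has infinite rank by Alexander duality. So $H$ is not finitely generated. By Bass~\cite{Bass}, a projective module over a Noetherian domain that is not finitely generated is free.

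(ii) The augmentation of $\lambda(v,w)$ is an integral intersection number of cycles in $\R^4$, so it vanishes.

(iii) The infinite cyclic cover of $\partial E$ is $\Sigma\times\R$. Its second homology vanishes, and $t$ acts trivially on its first homology. Thus $H\to P$ is injective, and its image contains $(1-t)P$. Define $\xi'\colon P\to\Lambda$ by $\xi'(p):=\xi((1-t)p)$. Then $\xi'$ restricts to $(1-t)\xi$ on $H$.

The cocycle $\xi'\circ\rho$ is dual to a locally finite 2-cycle $c$. Choose $k$ such that generators of $N$ are represented by cycles that miss $U_k$. Write $c=c'+c''$, with $c'$ finite and $c''$ supported in $U_{k+1}$. Then $\partial c'=-\partial c''$ is a finite 1-cycle in $U_{k+1}$ with coefficients in $\Lambda$. By Lemma~\ref{lem:nbhds}(i), it bounds a finite chain $b$ in $U_k$. The cycle $c'-b$ agrees with $c$ outside $U_k$, so its class $w$ has the required intersection numbers with $N$.

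(iv) Let $K$ be a finite subcomplex that contains every 2-simplex whose dual cell does not lie in $U_{k+1}$. Let $N$ be generated by the classes $(1-t)[\rho(\tau)]\in H$, where $\tau$ runs over the 2-simplices of $K$. Suppose that a finitely supported cocycle $w$ represents a class in $N^\perp$. As $\Lambda$ is a domain, $w(\rho(\tau))=0$, that is, $w(\tau)=w(s_1\partial\tau)$ for all such $\tau$. Let $\eta$ be the 1-cochain that equals $w\circ s_1$ on the edges of $K$ and vanishes on the other edges. Then $w-\delta\eta$ is finitely supported and vanishes on $K$, so its dual cycle lies in $U_{k+1}$. Now apply Lemma~\ref{lem:nbhds}(iii).
\end{proof}

\section{Infinitely indefinite forms contain standard planes}\label{sec:algebra}

This section is purely algebraic. Let $(H,\lambda)$ be a Hermitian form over $\Lambda$ that satisfies (i), (ii), and (iii) of Proposition~\ref{prop:form}. Suppose that it has infinite positive and infinite negative index at every $\omega\in S^1\sm\{1\}$. Our goal is the following.

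\begin{prop}\label{prop:pair}
For every finitely generated submodule $N\subseteq H$, there is an $\cH_2$-pair in $N^\perp$.
\end{prop}

For $v\in H$, the element $\lambda(v,v)$ of $R=\Z[x]$ vanishes at $x=2$. So we can write
\[
\lambda(v,v)=(2-x)\,q(v),
\]
and $q\colon H\to R$ is a quadratic form over $R$. We view $q(v)$ as a function on $[-2,2]$.

Call a submodule $F\subseteq H$ \emph{large} if it is spanned by all but finitely many members of some basis of $H$. The remaining members span a \emph{complement} of $F$.

\begin{lem}\label{lem:large}
Let $F$ be large, and let $N\subseteq H$ be finitely generated. Then $F\cap N^\perp$ contains a large submodule that has a complement containing $N$.
\end{lem}

\begin{proof}
Let $b_1,b_2,\dots$ be a basis of $F$, and let $F^c$ be a complement. Pairing with generators of $N$ gives a linear map $\phi\colon F\to\Lambda^r$, whose image is finitely generated. Choose $m$ such that $F_m:=\langle b_1,\dots,b_m\rangle$ satisfies $\phi(F_m)=\phi(F)$ and $N\subseteq F^c\oplus F_m$. For $i>m$, subtract from $b_i$ an element of $F_m$ with the same image under $\phi$. The resulting vectors span the required submodule.
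\end{proof}

\begin{lem}\label{lem:positive}
Every large submodule $F$ contains a vector $v$ with $q(v)>0$ on $[-2,2]$, and a vector $v'$ with $q(v')<0$ on $[-2,2]$.
\end{lem}

\begin{proof}
By symmetry, it suffices to find $v$. We first find a vector that is positive at one given point $x_0\in[-2,2]$.

Suppose that $x_0=\omega+\bar\omega$ with $\omega\neq1$. The specialisation of $F$ at $\omega$ has finite codimension in that of $H$, so it contains a positive vector. We may take its coordinates to lie in $\Q[\omega]$. Indeed, this ring is dense in $\C$ if $\omega\neq-1$, and the form is real if $\omega=-1$. Lifting the coordinates and clearing denominators gives $v\in F$ with $q(v)(x_0)>0$.

Suppose that $x_0=2$. Evaluating $\lambda/(1-t)$ at $t=1$ gives a bilinear form on $H\otimes_\Lambda\Q$, which is nondegenerate by Proposition~\ref{prop:form}(iii). It therefore cannot vanish on an infinite-dimensional subspace of finite codimension. So there are $a,b\in F$ with $\lambda(a,b)=(1-t)c$ and $c(1)\ne0$. For $m\in\Z$, we have
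\[
q\bigl(a+m(1-t)b\bigr)=q(a)+m(c+\bar c)+m^2\lambda(b,b).
\]
The last term vanishes at $t=1$, so the sum is positive there for a suitable $m$.

By compactness, there are points $-2=x_0<\dots<x_r=2$ and vectors $v_1,\dots,v_r\in F$ with $q(v_j)>0$ on $[x_{j-1},x_j]$. By Lemma~\ref{lem:large} and the above, there are $w_0,\dots,w_r\in F$, orthogonal to every $v_i$, with $q(w_j)(x_j)>0$. Choose continuous real functions $h_j$ that are positive on $(x_{j-1},x_j)$ and zero elsewhere. Choose continuous real functions $k_j$ with disjoint supports, such that $k_j(x_j)\ne0$ and $q(w_j)>0$ on the support of $k_j$. Extending $q$ to continuous coefficients, all cross terms vanish, and
\[
q\Bigl(\sum h_jv_j+\sum k_jw_j\Bigr)=\sum h_j^2\,q(v_j)+\sum k_j^2\,q(w_j)>0
\]
on $[-2,2]$. Positivity persists if we replace $h_j$ and $k_j$ by close uniform approximations in $\Q[x]$. Clearing denominators gives $v$.
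\end{proof}

The next lemma is the arithmetic input. Write $I^nK$ for the powers of the fundamental ideal in the Witt ring of a field $K$. Let $K:=\Q(x)$ and $L:=K(\sqrt{-1})$. We use the following results.
\begin{enumerate}[label=(W\arabic*)]
\item A Witt class over $K$ with signature zero at every ordering is killed by a power of two. This is Pfister's local--global principle.
\item The sequence $I^nL\xrightarrow{s_*}I^nK\xrightarrow{\,2\,}I^{n+1}K$ is exact, where $s_*$ is the transfer along a nonzero $K$-linear map $s\colon L\to K$ with $s(1)=0$; see~\cite[Theorem~40.3]{EKM}.
\item Every element of $H^3(L,\Z/2)$ is a symbol. Suresh~\cite{Suresh} proved this for the function field of any curve over a totally imaginary number field. Since $L$ has cohomological dimension three, $I^4L=0$ and $I^3L\cong H^3(L,\Z/2)$ by the Milnor conjecture, now a theorem; see~\cite{EKM}. So every element of $I^3L$ is the class of a 3-fold Pfister form.
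\end{enumerate}

\begin{lem}\label{lem:isotropic}
Every large submodule $F$ contains a nonzero vector $v$ with $q(v)=0$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:large} and~\ref{lem:positive}, there are pairwise orthogonal vectors $v_1,\dots,v_{12}\in F$ such that six of the polynomials $a_i:=q(v_i)$ are positive on $[-2,2]$ and six are negative there. These vectors are linearly independent. It suffices to find a nontrivial solution of $\sum a_ic_i\bar c_i=0$ with $c_i\in\Q(t)$. As $\Q(t)=K(\sqrt d)$ with $d:=x^2-4$, we must show that the 24-dimensional quadratic form
\[
\psi:=\langle1,-d\rangle\otimes\langle a_1,\dots,a_{12}\rangle
\]
is isotropic over $K$.

Let $a:=a_1\cdots a_{12}$. The forms $\langle a_1,\dots,a_{12}\rangle$ and $\langle1,-a\rangle$ have even dimension and the same signed discriminant, so
\[
\theta:=\psi-\langle1,-d\rangle\otimes\langle1,-a\rangle\in I^3K.
\]
Consider an ordering of $K$. If $d>0$, then $\langle1,-d\rangle$ has signature zero. If $d<0$, then $-2<x<2$, so six of the $a_i$ are positive, six are negative, and $a>0$. In both cases, $\theta$ has signature zero. By (W1), it is killed by a power of two.

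Since $I^4L=0$, (W2) shows that multiplication by two is injective on $I^4K$. As $2\theta\in I^4K$, it follows that $2\theta=0$. By (W2) and (W3), the class $\theta$ is the transfer of an 8-dimensional form over $L$, and so it is represented by a 16-dimensional form over $K$. Thus $\psi$ is Witt equivalent to a form of dimension $20$, and is therefore isotropic.
\end{proof}

The vector in Lemma~\ref{lem:isotropic} need not be unimodular. We use it to represent many values of $q$.

\begin{lem}\label{lem:values}
Let $N\subseteq H$ be finitely generated. There is an ideal $I\subseteq\Lambda$ of finite index with the following property. For every $a\in I$, some finitely generated submodule of $N^\perp$ contains vectors on which $q$ takes each value in $a\bar aR$.
\end{lem}

\begin{proof}
Choose a large $F\subseteq N^\perp$ with a complement containing $N$, and a nonzero isotropic vector $v\in F$. Since $\Lambda$ is a unique factorisation domain, we may divide $v$ by the greatest common divisor of its coordinates. The ideal $I$ generated by the coordinates then lies in no prime of height one. So $\Lambda/I$ is zero or a finitely generated ring of dimension zero, and hence is finite.

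Let $a\in I$. There is a linear map $\xi\colon H\to\Lambda$ that vanishes on $N$ and has $\xi(v)=a$. Proposition~\ref{prop:form}(iii) gives $w\in N^\perp$ with $\lambda(v,w)=(1-t)a$. By~\eqref{eqn:identity}, for every $h\in R$,
\[
q(hv+aw)=a\bar a\,\bigl(h+q(w)\bigr).
\]
So the submodule spanned by $v$ and $w$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
An ideal of finite index in $\Lambda$ contains a positive integer, and it also contains $1-t^k$ for some $k\ge1$. Apply Lemma~\ref{lem:values} to $N$, with $a$ a positive integer $n$, to obtain a submodule $N_1\subseteq N^\perp$. Apply it again to $N+N_1$, with $a=1-t^k$, to obtain $N_2\subseteq(N+N_1)^\perp$. On $N_1+N_2$, the form $q$ takes every value in the ideal
\[
J:=(n^2,\;2-t^k-t^{-k})\subseteq R.
\]
The second generator is, up to sign, a monic polynomial in $x$. So $R/J$ is finite.

Let $N':=N+N_1+N_2$. Choose a large $F\subseteq(N')^\perp$ with a complement containing $N'$, and let $b_1,b_2,\dots$ be a basis of $F$. By Ramsey's theorem, after passing to a subsequence, there are $c,c'\in R$ such that
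\[
q(b_i)\equiv c\quad\text{and}\quad q(b_i+b_j)-q(b_i)-q(b_j)\equiv c'\pmod J
\]
for all $i<j$. Put $m:=2\,|R/J|$ and $u:=b_1+\dots+b_m$. Then
\[
q(u)\equiv mc+\tbinom m2c'\equiv0\pmod J.
\]
Choose $y\in N_1+N_2$ with $q(y)=-q(u)$. Then $e:=u+y$ is an isotropic vector in $N^\perp$.

The coefficient of $b_1$ defines a linear map $H\to\Lambda$ that vanishes on $N'$ and sends $e$ to $1$. By Proposition~\ref{prop:form}(iii), there is $f'\in N^\perp$ with $\lambda(e,f')=1-t$. It remains to clear the last diagonal entry, as in Juh\'asz and Powell~\cite[Section~2]{JP}. By~\eqref{eqn:identity}, the vector $f:=f'-q(f')e$ is isotropic, so $e$, $f$ is an $\cH_2$-pair.
\end{proof}

\section{Every infinitely indefinite proper \texorpdfstring{$\Z$}{Z}-surface is topologically unknotted}\label{sec:proof}

We have no control over the groups $\pi_1(U_k)$ themselves, so we cannot apply the disc embedding theorem in $U_k$ directly. Instead, we use the two halves of its proof separately. In both statements, $M$ is a smooth, connected, oriented 4-manifold. A union of capped gropes is \emph{properly immersed} if its only double points are intersections among the caps.
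\begin{enumerate}[label=(D\arabic*)]
\item Let $D_1,\dots,D_r$ be generically immersed discs in $M$ with disjoint embedded boundaries in $\partial M$. Suppose that $g_1,\dots,g_r\in\pi_2(M)$ satisfy $D_i\cdot g_j=\delta_{ij}$ and $g_i\cdot g_j=0$ in $\Z[\pi_1(M)]$. Then the framed boundaries of the $D_i$ bound a properly immersed union of capped gropes of height two. Moreover, each bottom stage has a dual sphere that meets it transversely once and is otherwise disjoint from the bodies of the gropes. No hypothesis on $\pi_1(M)$ is needed; see~\cite[Chapter~16]{DET} and~\cite[Section~1.2]{PRT}.
\item Let $G^c$ be a properly immersed union of capped gropes of height at least $1.5$ in $M$, with body $G$ and regular neighbourhood $\nu G^c$. Suppose that $\pi_1(\nu G^c\sm G)\to\pi_1(M\sm G)$ has good image, for example cyclic image, for every basepoint. Then the framed attaching circles bound disjoint, locally flat, framed discs in $M$. This form of the theorem of Freedman and Quinn is due to Cha and Powell~\cite[Section~3]{ChaPowell}.
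\end{enumerate}

\begin{lem}\label{lem:discs}
Let $D_1$, $D_2$ be generically immersed discs in $U_{k+2}$ with disjoint embedded boundaries in $\partial E$. Let $g_1$, $g_2$ be spheres in $U_{k+2}$ such that $D_i\cdot g_j=\delta_{ij}$ and $\lambda(g_i,g_j)=0$ in $\Lambda$. Then $\partial D_1$ and $\partial D_2$ bound disjoint locally flat discs in $U_k$ that induce the same framings as $D_1$ and $D_2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nbhds}(i), the linking number is injective on the image of $\pi_1(U_{k+2})\to\pi_1(U_{k+1})$. So the given equations also hold in $\Z[\pi_1(U_{k+1})]$, and (D1) provides capped gropes $G^c\subseteq U_{k+1}$ with dual spheres.

The meridians of the surface stages are null-homotopic in $U_k\sm G$. Indeed, the intersection point of a meridional disc with $G$ can be pushed down to the bottom stage, and the resulting points can be tubed into the dual spheres. Hence $\pi_1(U_k\sm G)\to\pi_1(U_k)$ is an isomorphism. The image of $\pi_1(\nu G^c\sm G)$ in this group lies in the image of $\pi_1(U_{k+1})$, which is cyclic. Only finitely many null-homotopies are involved, so the image is already cyclic in a compact submanifold of $U_k$. Now apply (D2).
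\end{proof}

\begin{prop}\label{prop:summand}
An infinitely indefinite proper $\Z$-surface $\Sigma$ of infinite genus has a trivial summand in the complement of every compact set $C$.
\end{prop}

\begin{proof}
Choose $k$ with $U_k\cap C=\emptyset$. Choose a compact subsurface $S\subseteq\Sigma$ of genus two, with connected boundary, such that $S\times D^2$ misses $C$ and $S\times S^1\subseteq U_{k+3}$. For a simple closed curve $\gamma\subseteq S$, each push-off $\gamma\times\{p\}$ bounds an immersed disc in $U_{k+2}$. The framing induced by the disc differs from the product framing by an integer. Its parity is the value on $\gamma$ of the Rokhlin form, a quadratic refinement of the intersection form on $H_1(S;\Z/2)$. Since $S$ has genus two, this form vanishes on some simple closed curves $\alpha$ and $\beta$ that meet transversely in one point. After adding cusps, we obtain immersed discs $D_1,D_2\subseteq U_{k+2}$, bounded by $\alpha\times\{1\}$ and $\beta\times\{-1\}$, that induce the product framings.

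Following~\cite[Section~2]{JP}, we compress rim tori to obtain spheres. Surgering $\beta\times S^1$ along $D_2$ and $\alpha\times S^1$ along $D_1$ gives spheres $S_1$ and $S_2$ in $U_{k+2}$. They are integrally homologous to the two tori. So, for suitable orientations,
\[
D_i\cdot S_j=\delta_{ij}-(1-t)c_{ij}
\]
for some $c_{ij}\in\Lambda$.

By Propositions~\ref{prop:pair} and~\ref{prop:form}(iv), there are $\cH_2$-pairs represented by spheres in $U_l$ for arbitrarily large $l$. Choose four such pairs $e_i$, $f_i$ in $U_{k+2}$, each so far out that it is disjoint from the earlier pairs and from $D_1$, $D_2$, $S_1$, and $S_2$. For $i\in\{1,2\}$, let $D_i'$ be obtained by tubing $D_i$ into $e_i$. As $E$ is spin, we can restore the product framing by adding cusps. The classes
\[
y_j:=S_j+\bar c_{1j}f_1+\bar c_{2j}f_2
\]
satisfy $D_i'\cdot y_j=\delta_{ij}$. Write $\lambda(y_2,y_1)=(1-t)c$, and set
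\[
g_1:=y_1+f_3-q(y_1)e_3,\qquad g_2:=y_2+f_4-q(y_2)e_4-c\,e_3.
\]
Then $D_i'\cdot g_j=\delta_{ij}$. By~\eqref{eqn:identity}, we also have
\[
\lambda(g_j,g_j)=\lambda(y_j,y_j)-(2-x)q(y_j)=0\quad\text{and}\quad\lambda(g_2,g_1)=\lambda(y_2,y_1)-(1-t)c=0.
\]
Since $U_{k+2}$ is connected and contains a meridian, $g_1$ and $g_2$ are represented by spheres in $U_{k+2}$. By Lemma~\ref{lem:discs}, the curves $\alpha\times\{1\}$ and $\beta\times\{-1\}$ bound disjoint locally flat discs in $U_k$ that induce the product framings.

Let $S^\circ\subseteq S$ be a regular neighbourhood of $\alpha\cup\beta$. Let $B$ be the union of $S^\circ\times D^2$ with tubular neighbourhoods of the two discs. Then $B$ misses $C$, and $B\cap\Sigma=S^\circ$. The pair $(B,S^\circ)$ is obtained from $(S^\circ\times D^2,S^\circ)$ by attaching two 2-handles along prescribed framed curves, so its homeomorphism type does not depend on $\Sigma$. For the standard torus, with its compressing discs on the two sides in $S^3$, the same construction gives $(D^4,T^\circ)$. After removing a boundary collar from $(B,S^\circ)$, we therefore have a trivial summand.
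\end{proof}

We can now prove the main result, whose statement we recall.

\mainthm*

\begin{proof}
If $\Sigma$ is an infinitely indefinite proper $\Z$-surface, then it is topologically unknotted by Propositions~\ref{prop:summand} and~\ref{prop:strategy}.

Conversely, both properties are invariant under homeomorphisms of $\R^4$, so it suffices to check them for $\Sigma_\infty$. There are arbitrarily large round balls whose boundaries miss the summands. By the Seifert--van Kampen theorem, the complement of $\Sigma_\infty$ has group $\Z$, and so does its part outside such a ball. The summands give infinitely many mutually orthogonal $\cH_2$-pairs. At each $\omega\ne1$, every pair contributes one positive and one negative direction.
\end{proof}

\section{Transcendental curves}\label{sec:curves}

Finally, we apply the criterion to the curves from the introduction.

\curvethm*

\begin{proof}
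The curve $\Gamma_n$ is smooth because the zeros of $f$ are simple. Let $\Delta\subseteq\C$ be a closed round disc with $r\ge1$ zeros of $f$ in its interior and none on its boundary. Let $\Delta'$ be a slightly larger open disc, choose $\varrho$ with $\varrho^n>\sup_{\Delta'}|f|$, and set
\[
K:=\Delta\times\{|w|\le\varrho\}.
\]
Such bidiscs exhaust $\C^2$. On $\Delta$, we can write $f=u^np$, where $u$ is holomorphic and nowhere zero, and $p$ is a polynomial with $r$ simple zeros. Rescale $w$ by $u$, and move the zeros of $p$ to the vertices of a small regular polygon. This identifies $\Gamma_n\cap K\subseteq K$ with the Milnor fibre of $w^n-z^r$ in the 4-ball, which is the pushed-in fibre surface of the $(n,r)$ torus link. In particular, $\Gamma_n$ is connected and has infinite genus.

Next, we compute the fundamental groups. Let $\Omega$ be either $\C$ or $\C\sm\Delta$, and put $W_\Omega:=(\Omega\times\C)\sm\Gamma_n$. Away from the zeros of $f$, the projection $W_\Omega\to\Omega$ is a fibre bundle whose fibre is a plane with $n$ punctures. It has a section over all of $\Omega$, given by a sufficiently large positive function. So $\pi_1(W_\Omega)$ is generated by the meridians in one fibre and by the loops in the section. Take the fibre close to a zero of $f$ in $\Omega$. Its $n$ meridians then lie in a small ball that meets $\Gamma_n$ in an unknotted disc, so they are all equal. With $\Omega=\C$, we obtain $\pi_1(\C^2\sm\Gamma_n)\cong\Z$.

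The space $\C^2\sm(\Gamma_n\cup K)$ is the union of $W_{\C\sm\Delta}$ and $\Delta'\times\{|w|>\varrho\}$, and these two sets have connected intersection. The second set kills the loop in the section, and its own group is generated by a loop in a fibre. Hence $\pi_1(\C^2\sm(\Gamma_n\cup K))$ is also generated by a meridian, and $\Gamma_n$ is a proper $\Z$-surface.

Let $\omega=e^{2\pi i\vartheta}$ with $0<\vartheta<1$. The form of $\Gamma_n$ at $\omega$ is the direct limit of the $\omega$-twisted intersection forms of the spaces $K\sm\Gamma_n$. By Viro~\cite{Viro}, the latter form is $(1-\omega)V+(1-\bar\omega)V^T$, where $V$ is a Seifert matrix of the fibre surface. Its indices are given by the formula of Brieskorn~\cite{Brieskorn}, in the form of~\cite{Matumoto,Litherland}. Consider the numbers
\[
\frac an+\frac br,\qquad 0<a<n,\quad 0<b<r.
\]
Up to an overall sign convention, the negative index counts those in $(\vartheta,\vartheta+1)$, and the positive index counts those outside $[\vartheta,\vartheta+1]$.

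For fixed $a$, these numbers become equidistributed in $I_a:=(a/n,\,1+a/n)$ as $r\to\infty$. The intervals $I_1$ and $(\vartheta,\vartheta+1)$ both contain a neighbourhood of $1$, so the negative index tends to infinity. If $n\ge3$, then $I_1$ and $I_2$ are distinct intervals of length one. At least one of them has an open subinterval outside $[\vartheta,\vartheta+1]$, so the positive index also tends to infinity. By Theorem~\ref{thm:main}, the curve $\Gamma_n$ is topologically unknotted. If $n=2$ and $\vartheta=1/2$, then $I_1=(\vartheta,\vartheta+1)$, and the positive index is zero for all $r$. So $\Gamma_2$ is not infinitely indefinite, and it is topologically knotted.

For the last assertion, the double cover of $\C^2$ branched along $\Gamma_n$ is the Stein surface
\[
\{(z,w,y)\in\C^3:y^2=w^n-f(z)\}.
\]
By the adjunction inequality of Lisca and Mati\'c~\cite{LM}, a smoothly embedded, homologically essential sphere in a Stein surface has self-intersection at most $-2$. The double cover branched along $\Sigma_\infty$ has an $S^2\times S^2$ summand, and so contains such a sphere of self-intersection zero. The two covers are therefore not diffeomorphic.
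\end{proof}

\begin{rem}\label{rem:finite}
Connected sum with $T$ adds an orthogonal copy of $\cH_2$ to the intersection form. So, if $A\subseteq\Gamma_2$ has $g$ elements, then the smaller of the two indices of $\Gamma_2\#_AT$ at $\omega=-1$ equals $g$. These surfaces form an infinite family of pairwise inequivalent, topologically knotted proper $\Z$-surfaces. In particular, the set $A$ in Theorem~\ref{thm:stable} must be infinite.
\end{rem}

\begin{thebibliography}{BKK$^+$21}

\bibitem[Bas63]{Bass} H.~Bass, \emph{Big projective modules are free}, Illinois J. Math. \textbf{7} (1963), 24--31.

\bibitem[BKK$^+$21]{DET} S.~Behrens, B.~Kalm\'ar, M.~H.~Kim, M.~Powell, and A.~Ray (eds.), \emph{The disc embedding theorem}, Oxford University Press, 2021.

\bibitem[Boy88]{Boyle} J.~Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

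\bibitem[Bri66]{Brieskorn} E.~Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem[CKS12]{CKS} J.~S.~Calcut, H.~C.~King, and L.~C.~Siebenmann, \emph{Connected sum at infinity and Cantrell--Stallings hyperplane unknotting}, Rocky Mountain J. Math. \textbf{42} (2012), 1803--1862.

\bibitem[ChP16]{ChaPowell} J.~C.~Cha and M.~Powell, \emph{Casson towers and slice links}, Invent. Math. \textbf{205} (2016), 413--457.

\bibitem[Con26]{Conway} A.~Conway, preprint on the topological unknotting of orientable surfaces of genus one and two, 2026; as reported in A.~Akhmedov, \emph{$\Z$-torus exteriors and small knot-surgery four-manifolds}, arXiv:2609.17603, Section~2.

\bibitem[CoP23]{CP} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. \textbf{27} (2023), 739--821.

\bibitem[EKM08]{EKM} R.~Elman, N.~Karpenko, and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

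\bibitem[FQ90]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Math. Ser. 39, Princeton University Press, 1990.

\bibitem[Gom21]{Gompf} R.~E.~Gompf, \emph{Topologically trivial proper 2-knots}, arXiv:2112.06051.

\bibitem[Hal64]{Halin} R.~Halin, \emph{\"Uber unendliche Wege in Graphen}, Math. Ann. \textbf{157} (1964), 125--137.

\bibitem[Hay21]{Hayden} K.~Hayden, \emph{Corks, covers, and complex curves}, arXiv:2107.06856.

\bibitem[HK79]{HK} F.~Hosokawa and A.~Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. \textbf{16} (1979), 233--248.

\bibitem[JP24]{JP} A.~Juh\'asz and M.~Powell, \emph{Examples of topologically unknotted tori}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024), 1266--1293.

\bibitem[LM98]{LM} P.~Lisca and G.~Mati\'c, \emph{Stein 4-manifolds with boundary and contact structures}, Topology Appl. \textbf{88} (1998), 55--66.

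\bibitem[Lit79]{Litherland} R.~A.~Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer, 1979, 71--84.

\bibitem[Mat77]{Matumoto} T.~Matumoto, \emph{On the signature invariants of a non-singular complex sesqui-linear form}, J. Math. Soc. Japan \textbf{29} (1977), 67--71.

\bibitem[Maz59]{Mazur} B.~Mazur, \emph{On embeddings of spheres}, Bull. Amer. Math. Soc. \textbf{65} (1959), 59--65.

\bibitem[PRT20]{PRT} M.~Powell, A.~Ray, and P.~Teichner, \emph{The 4-dimensional disc embedding theorem and dual spheres}, arXiv:2006.05209.

\bibitem[Sur20]{Suresh} V.~Suresh, \emph{Third Galois cohomology group of function fields of curves over number fields}, Algebra Number Theory \textbf{14} (2020), 701--729.

\bibitem[Ten25]{Teng} Y.~Teng, \emph{End Khovanov homology and exotic Lagrangian planes}, arXiv:2510.01151.

\bibitem[Ven97]{Venema} G.~A.~Venema, \emph{Local homotopy properties of topological embeddings in codimension two}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1, 1997, 388--405.

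\bibitem[Vir73]{Viro} O.~Ya.~Viro, \emph{Branched coverings of manifolds with boundary, and invariants of links.~I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 1241--1258.

\bibitem[Wal65]{Wall} C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
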